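\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\kk{\mathbf{k}}
\newcommand\face[2]{#1\langle #2\rangle}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ker{Ker}

\title[Toric complexes and algebraic varieties]{Toric complexes, matroids and
homotopy types of algebraic varieties}
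\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite simplicial complex $K$, we ask whether the union $T_K$ of the
coordinate subtori indexed by its faces has the homotopy type of a smooth complex
algebraic variety. Under a hypothesis which holds as soon as no transposition of
two vertices preserves $K$, we prove that this happens exactly when $K$ is a
matroid representable over $\CC$. We show that the hypothesis cannot be removed.
The method applies also to Orlik-Solomon algebras, and it produces for every
number field a homotopy type that is algebraic precisely over the subfields of
$\CC$ into which this field embeds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Serre's problem asks which groups are fundamental groups of smooth complex
algebraic varieties, and one can ask the same for whole homotopy types. Most of
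the known restrictions come from the mixed Hodge structures of Deligne
\cite{DeligneII}. Morgan \cite{Morgan} deduced from them that the minimal model
of a smooth variety carries weights. Kapovich and Millson
\cite{KapovichMillson} restricted the singularities of representation varieties.
Arapura \cite{Arapura} and Budur-Wang \cite{BudurWang} showed that cohomology jump
loci are unions of translated subtori. Such conditions are necessary, and it is
only inside special families of groups or spaces that one can hope for an exact
criterion.

The family studied here is that of \emph{toric complexes}. A simplicial complex
$K$ on a finite set $E$ defines a subcomplex $T_K$ of the torus $(S^1)^E$, with
one cell for each face. Its cohomology is the exterior face ring of $K$ and its
fundamental group is the right-angled Artin group of the graph of $K$.

At the level of fundamental groups the problem was solved by Dimca, Papadima and
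Suciu \cite[\S~11]{DPS}: a right-angled Artin group is quasi-projective if and
only if its graph is complete multipartite. This was recently extended to
weighted graphs by Liu and Xu \cite{LiuXu}. The restrictions recalled above say
nothing about the higher faces of $K$. Indeed every $T_K$ is formal
\cite{NotbohmRay}, one can give weight $2m$ to its cohomology of degree $m$, and
all its jump loci are unions of coordinate subtori \cite{PapadimaSuciu}. We show
that the higher faces are nevertheless very constrained.

Call two vertices \emph{twins} if their transposition is an automorphism of $K$.
This is an equivalence relation. Say that $K$ is \emph{moderate} if each face
meets each twin class $c$ in at most $\lceil |c|/2\rceil$ vertices. A complex
without twins is moderate. Our main result is:

\begin{theorem*}
For a moderate simplicial complex $K$ the following are equivalent:
\begin{enumerate}
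\item $T_K$ has the homotopy type of a smooth complex algebraic variety.
\item There is a normal complex variety, or a quasi-K\"ahler manifold, $X$ such
that $H^\bullet(T_K,\RR)$ is isomorphic to the subalgebra of $H^\bullet(X,\RR)$
generated by $H^1$.
\item $K$ is the complex of independent sets of a matroid representable over
$\CC$.
\item $T_K$ has the homotopy type of the complement of an arrangement of complex
affine hyperplanes.
\end{enumerate}
The same equivalences hold for an arbitrary $K$ if in \textup{(1)} and
\textup{(2)} one requires the irregularity to be zero.
\end{theorem*}

Complete multipartite graphs are the matroids of rank at most two, and these are
all representable. So the condition of Dimca-Papadima-Suciu is the
one-dimensional case of (3), where the question of representability is not yet
visible. It appears in the next dimension: the toric complex of the Fano plane is
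a formal $3$-complex with fundamental group $\ZZ^7$, and no normal complex
variety has its real cohomology algebra.

We prove three further results. First, the hypothesis on twins cannot be dropped:
after doubling its vertices, \emph{every} simplicial complex has an algebraic toric
complex (Theorem~\ref{theorem:double}). Second, for matroids with enough lines,
the Orlik-Solomon algebra is the cohomology of a normal variety if and only if the
matroid is representable over $\CC$ (Theorem~\ref{theorem:OS}). In particular the
Salvetti complex of the non-Pappus arrangement of pseudolines is not algebraic.
Yet every matroid is a minor of one whose Orlik-Solomon algebra is the cohomology
of a smooth affine variety (Corollary~\ref{corollary:OS-minor}). Third, for each
number field $F$ there is a toric complex of dimension three which has a smooth
model over a field $\kk\subset\CC$ if and only if $F$ embeds into $\kk$
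(Theorem~\ref{theorem:fields}).

The link with matroids is as follows. A product of logarithmic one-forms is zero
in cohomology only if it is zero as a form, so the vanishing of such products
records the linear dependences between covectors at a general point. This
observation underlies the generalized Castelnuovo-de Franchis theorem of Catanese
\cite{Catanese}, and it is close to Ingleton's proof that algebraic matroids are
linear in characteristic zero \cite{Ingleton}. The difficulty is that an abstract
isomorphism of algebras has no reason to send the vertices of $K$ to logarithmic
forms. We therefore let the Hodge structure act on the cohomology algebra and
compare this action with the combinatorial symmetries, in the spirit of Voisin's
work on compact K\"ahler manifolds \cite{Voisin}. It turns out that a class of type
$(0,1)$ and its conjugate have to lie, after an automorphism, in the span of a
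single twin class. Adiprasito, Huh and Katz \cite[\S~5]{AHK} gave another
geometric characterization of representable matroids, by Chow rings. There a
morphism to a toric variety is part of the data, while here only the algebra is
given.

Sections~\ref{section:toric} and~\ref{section:MHS} contain the combinatorial and
Hodge-theoretic preliminaries. We compute the automorphisms of exterior face
rings in section~\ref{section:automorphisms} and deduce the obstruction in
section~\ref{section:obstruction}. Algebraic models are constructed in
sections~\ref{section:models-matroids} and~\ref{section:models-doubles}, and the
main theorem is proved at the end of section~\ref{section:models-matroids}.
Sections~\ref{section:OS} and~\ref{section:fields} contain the two applications.

We do not classify the algebraic toric complexes that are not moderate. For these
we prove a necessary condition (Theorem~\ref{theorem:obstruction}) and we give
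examples showing that they need not be matroids.

\section{Toric complexes and matroids}
\label{section:toric}

We fix a finite set $E$ and a field $\kk$ of characteristic zero. A simplicial
complex $K$ on $E$ contains the empty set and all singletons. For $E'\subset E$ we
write $K|E'$ for the complex of faces contained in $E'$. Isomorphisms of graded
algebras are always required to preserve the degree.

\begin{definition}
For $\sigma\subset E$ let $T^\sigma\subset(S^1)^E$ be the subtorus on which the
coordinates outside $\sigma$ are equal to $1$. The \emph{toric complex} of $K$ is
\begin{equation}
T_K := \bigcup_{\sigma\in K} T^\sigma .
\end{equation}
\end{definition}

Let $V=\kk^E$ with basis $(e_i)_{i\in E}$. We order $E$, and for any family
$(f_i)_{i\in E}$ of elements of degree one in a graded commutative algebra we write
$f_\sigma$ for the product of the $f_i$, $i\in\sigma$.

\begin{definition}
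The \emph{exterior face ring} of $K$ is $\face{\kk}{K}:=\Lambda V/I_K$, where the
ideal $I_K$ is spanned by the $e_\sigma$ with $\sigma\notin K$.
\end{definition}

Restriction from the torus identifies $\face{\kk}{K}$ with $H^\bullet(T_K,\kk)$,
see \cite[\S~2]{PapadimaSuciu}.

For matroids we refer to \cite{Oxley}. We identify a matroid without loops with
its complex of independent sets. Thus $K$ is a \emph{matroid representable over a
field} if there are vectors $(v_i)_{i\in E}$ in a vector space over that field
such that $\sigma\in K$ if and only if $(v_i)_{i\in\sigma}$ is linearly
independent.

The transpositions of twins generate the group of all permutations of $E$ that
preserve each twin class. Hence all these permutations are automorphisms of $K$.
For a twin class $c$ we denote by $V_c\subset V$ the span of the $e_i$, $i\in c$.

\section{Mixed Hodge structures and logarithmic forms}
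\label{section:MHS}

Varieties are assumed irreducible. In this section $X$ is either a normal complex
variety or a connected quasi-K\"ahler manifold, that is, the complement of a
divisor with normal crossings in a compact K\"ahler manifold. In the second case
the compactification is fixed.

\begin{definition}
We denote by $B(X)$ the subalgebra of $H^\bullet(X,\RR)$ generated by
$H^1(X,\RR)$.
\end{definition}

Each $H^m(X)$ has a mixed Hodge structure with filtrations $W$ and $F$, and the
cup product is a morphism \cite{DeligneII,DeligneIII}. We use the Deligne
splitting $H^m(X,\CC)=\bigoplus I^{p,q}$ (\cite[3.4]{PetersSteenbrink}). It splits
both filtrations, it is compatible with morphisms and tensor products, and
\begin{equation}
\label{equation:conjugation}
\overline{I^{q,p}} \subset I^{p,q}\oplus\bigoplus_{p'<p,\ q'<q} I^{p',q'} .
\end{equation}

If $X$ is normal, the fundamental group of its smooth locus surjects onto
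$\pi_1(X)$, so $H^1(X)$ injects into the first cohomology of a smooth variety.
In all cases we have therefore
\begin{equation}
\label{equation:H1}
H^1(X,\CC)=I^{1,0}\oplus I^{0,1}\oplus I^{1,1},\qquad
F^1H^1(X)=I^{1,0}\oplus I^{1,1}.
\end{equation}
The \emph{irregularity} is $q(X):=\dim I^{1,0}$. It is zero for a smooth rational
variety.

\begin{lemma}
\label{lemma:J}
There is a derivation $J$ of degree zero of the real algebra $B(X)$ which acts on
$I^{1,0}$, $I^{0,1}$, $I^{1,1}\subset H^1(X,\CC)$ by $\sqrt{-1}$, $-\sqrt{-1}$, $0$
respectively.
\end{lemma}

\begin{proof}
Let $J$ act on $I^{p,q}\subset H^\bullet(X,\CC)$ by $(p-q)\sqrt{-1}$. The cup
product adds bidegrees, so this is a derivation. Since $I^{0,0}=0$ in degree one,
\eqref{equation:conjugation} shows that conjugation exchanges $I^{1,0}$ with
$I^{0,1}$ and preserves $I^{1,1}$. Hence $J$ preserves $H^1(X,\RR)$, and so it
preserves $B(X)$.
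\end{proof}

\begin{lemma}
\label{lemma:forms}
Let $(f_i)_{i\in E}$ be nonzero classes in $F^1H^1(X)$. Then
$\{\sigma\subset E \mid f_\sigma\neq 0\}$ is a matroid representable over $\CC$.
\end{lemma}

\begin{proof}
Assume first that $X$ is smooth and write $X=\overline{X}\setminus D$ with
$\overline X$ smooth and compact and $D$ a divisor with normal crossings. By
\cite[3.2.13--14]{DeligneII}, whose proof applies also when $\overline{X}$ is
compact K\"ahler, global logarithmic forms are closed and taking cohomology
classes gives isomorphisms
\begin{equation}
\label{equation:log}
H^0\big(\overline{X},\Omega^m_{\overline{X}}(\log D)\big)
\stackrel{\simeq}{\longrightarrow} F^mH^m(X).
\end{equation}
Let $\omega_i$ be the form corresponding to $f_i$. Then $f_\sigma=0$ if and only
if the form $\omega_\sigma$ is identically zero. As $X$ is connected, there is a
point $x$ at which none of the finitely many nonzero forms $\omega_\sigma$
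vanishes. The covectors $\omega_i(x)$ give the representation.

If $X$ is singular, let $X_0\rightarrow X$ be a resolution and extend it to a
smooth proper hypercovering $X_\bullet$. There is a spectral sequence of mixed
Hodge structures $H^b(X_a)\Rightarrow H^{a+b}(X)$ (\cite[8.3.5]{DeligneIII}). So
the kernel of $H^m(X)\rightarrow H^m(X_0)$ is an iterated extension of
subquotients of groups $H^b(X_a)$ with $b<m$, and on these $F^m=0$. By strictness
$F^mH^m(X)$ injects into $H^m(X_0)$. Since $f_\sigma\in F^mH^m(X)$ for
$m=|\sigma|$, we can replace $X$ by $X_0$.
\end{proof}

\section{Automorphisms of exterior face rings}
\label{section:automorphisms}

Let $\Aut(\face{\kk}{K})\subset GL(V)$ be the algebraic group of automorphisms of
the graded algebra $\face{\kk}{K}$, that is, the stabilizer of $I_K$. Its Lie algebra
$\mathfrak{g}\subset\End(V)$ consists of the endomorphisms whose extension to a
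derivation of $\Lambda V$ preserves $I_K$. Put
\begin{equation}
\mathfrak{l}:=\prod_{c}\End(V_c)\subset\End(V),
\end{equation}
the product being over the twin classes.

\begin{proposition}
\label{proposition:automorphisms}
The subspace $\mathfrak{g}$ is an associative subalgebra of $\End(V)$, and
$\mathfrak{g}=\mathfrak{l}\oplus\mathfrak{n}$ for a nilpotent two-sided ideal
$\mathfrak{n}$. The algebraic group of units $\mathfrak{g}^\times$ is the identity
component of $\Aut(\face{\kk}{K})$. It is the whole group if every automorphism of
$K$ preserves each twin class.
\end{proposition}

\begin{proof}
The diagonal torus preserves $I_K$, so it normalizes $\mathfrak{g}$. Hence
$\mathfrak{g}$ is spanned by the diagonal matrices and by some of the elementary
matrices $u_{ji}$, $i\neq j$, where $u_{ji}$ sends $e_i$ to $e_j$ and the other
basis vectors to $0$. As a derivation, $u_{ji}$ sends $e_\sigma$ to
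$\pm e_{(\sigma\setminus i)\cup j}$ if $i\in\sigma$ and $j\notin\sigma$, and to $0$
otherwise. So $u_{ji}\in\mathfrak{g}$ if and only if every non-face containing $i$
and not $j$ remains a non-face when $i$ is replaced by $j$. In particular $u_{ji}$
and $u_{ij}$ both belong to $\mathfrak{g}$ if and only if $i,j$ are twins.

Write $i\preceq j$ if $i=j$ or $u_{ji}\in\mathfrak{g}$. For distinct $i,j,h$ we have
$[u_{hj},u_{ji}]=u_{hi}$, so $\preceq$ is a preorder, and its equivalence classes
are the twin classes. Thus $\mathfrak{g}$ is closed under composition and contains
$\mathfrak{l}$. The $u_{ji}$ such that $i\preceq j$ and $j\npreceq i$ span a
nilpotent ideal $\mathfrak{n}$ complementary to $\mathfrak{l}$.

The group $\mathfrak{g}^\times$ is open in an affine space, so it is connected
with Lie algebra $\mathfrak{g}$. In characteristic zero this characterizes the
identity component of $\Aut(\face{\kk}{K})$.

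For the last assertion we may assume $\kk$ algebraically closed. The diagonal
torus is a maximal torus of $\mathfrak{g}^\times$. By conjugacy of maximal tori,
any automorphism can be multiplied by an element of $\mathfrak{g}^\times$ so as to
normalize it. It is then a monomial matrix, and the underlying permutation is an
automorphism of $K$. If this permutation preserves each twin class, the matrix
lies in $\mathfrak{l}^\times$.
\end{proof}

\section{The matroid obstruction}
\label{section:obstruction}

We keep $X$ as in section~\ref{section:MHS}. We first move the Hodge filtration to
a coordinate subspace.

\begin{proposition}
\label{proposition:normal-form}
Assume $B(X)\simeq\face{\RR}{K}$. Then there are an isomorphism
$B(X)\otimes\CC\simeq\face{\CC}{K}$ and a subset $E'\subset E$ such that
$F^1H^1(X)$ corresponds to the span of the $e_i$, $i\in E'$, and
\begin{equation}
\label{equation:half}
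|E\setminus E'|=q(X),\qquad
|E'\cap c|\geq\lceil |c|/2\rceil \quad\text{for every twin class } c.
\end{equation}
\end{proposition}

\begin{proof}
Identify $B(X)$ with $\face{\RR}{K}$ and apply
section~\ref{section:automorphisms} with $\kk=\RR$. The derivation of
Lemma~\ref{lemma:J} gives an element $J\in\mathfrak{g}$ with $J^3=-J$. The unital
subalgebra $\RR[J]$ is a quotient of $\RR\times\CC$, so it is semisimple. By the
Wedderburn-Malcev theorem it is conjugate under $1+\mathfrak{n}$ to a subalgebra of
$\mathfrak{l}$. Elements of $1+\mathfrak{n}$ are automorphisms of $\face{\RR}{K}$,
so after changing our identification we can assume that $J$ preserves each $V_c$.

By~\eqref{equation:H1}, $F^1H^1(X)$ is the sum of the eigenspaces of $J$ for $0$
and $\sqrt{-1}$. It is therefore a direct sum of subspaces
$F_c\subset V_c\otimes\CC$. Since $J$ is real on $V_c$, the eigenvalues
$\pm\sqrt{-1}$ have there the same multiplicity $q_c\leq|c|/2$, and
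$\dim F_c=|c|-q_c$. Finally an element of $\prod_c GL(V_c\otimes\CC)$, which acts
by automorphisms of $\face{\CC}{K}$, sends every $F_c$ to a coordinate subspace.
\end{proof}

\begin{theorem}
\label{theorem:obstruction}
Assume $B(X)\simeq\face{\RR}{K}$. Then there is a subset $E'\subset E$
satisfying~\eqref{equation:half} such that $K|E'$ is a matroid representable over
$\CC$. If $q(X)=0$, or if $K$ is moderate, then $K$ itself is a matroid
representable over $\CC$.
\end{theorem}

\begin{proof}
Take the isomorphism and the subset $E'$ of
Proposition~\ref{proposition:normal-form}. The first assertion is
Lemma~\ref{lemma:forms} applied to $(e_i)_{i\in E'}$. If $q(X)=0$ then $E'=E$.

Suppose that $K$ is moderate. Let $F_c$ be the span of the $e_i$ with
$i\in E'\cap c$, and let $P$ be the vector space of families $f=(f_i)_{i\in E}$
such that $f_i\in F_c$ whenever $i\in c$. We claim that for general $f\in P$
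\begin{equation}
\label{equation:general}
f_\sigma\neq 0 \text{ in } \face{\CC}{K} \quad\Longleftrightarrow\quad \sigma\in K .
\end{equation}
For any $f\in P$ the linear map $e_i\mapsto f_i$ lies in $\mathfrak{l}\otimes\CC$.
It is a limit of units, so the endomorphism of the algebra $\Lambda\CC^E$ that it
induces maps $I_K$ into itself. Hence $f_\sigma=0$ for $\sigma\notin K$. If
$\sigma\in K$, then $|\sigma\cap c|\leq|E'\cap c|$ for all $c$, so some permutation
$\pi$ preserving each twin class sends $\sigma$ into $E'$. Choosing
$f_i=e_{\pi(i)}$ for $i\in\sigma$ gives $f_\sigma=\pm e_{\pi(\sigma)}\neq0$. Thus
each face imposes a nonempty Zariski open condition on $f$, which
proves~\eqref{equation:general}. All the $f_i$ are in $F^1H^1(X)$ and we conclude
by Lemma~\ref{lemma:forms}.
\end{proof}

\section{Construction of algebraic models: the case of matroids}
\label{section:models-matroids}

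Let $E=\{1,\dots,n\}$ and let $K$ be the matroid of nonzero linear forms
$\ell_1,\dots,\ell_n$ on $\CC^r$. For $a\in\CC^n$ put
\begin{equation}
X_a:=\{x\in\CC^r \mid \ell_i(x)\neq a_i \text{ for all } i\}.
\end{equation}

\begin{theorem}
\label{theorem:arrangement}
For $a$ in a dense Zariski open subset of $\CC^n$, the variety $X_a$ is homotopy
equivalent to $T_K$.
\end{theorem}

This goes back to Hattori \cite{Hattori}, whose theorem is usually quoted for
uniform matroids. The corresponding statement for cohomology algebras follows
from \cite{Brylawski}, see \cite[Cor.~1.5]{DenhamUdanshive}. We include a proof in
the generality that we need. It replaces the removal of each hyperplane by the
attachment of a circle along it. For this let
\begin{equation}
Y:=\{(z,w)\in\CC\times\CC^* \mid z(w-1)=0\},
\end{equation}
a line with a copy of $\CC^*$ attached at the origin. We denote by $z$ both the
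first projection $Y\rightarrow\CC$ and the inclusion $\CC^*\rightarrow\CC$.

\begin{lemma}
\label{lemma:exchange}
Let $g:Z\rightarrow\CC$ be a continuous map which is a locally trivial fibration,
possibly with empty fiber, outside a finite set not containing $0$. Then
$Z\times_\CC\CC^*$ and $Z\times_\CC Y$ are homotopy equivalent.
\end{lemma}

\begin{proof}
Choose a ray from $0$ and a closed $\varepsilon$-neighborhood $Q$ of it which
avoids the finite set. Then $Q$ is homeomorphic to a closed half-plane and
$g^{-1}(Q)\simeq Z_0\times Q$ over $Q$, where $Z_0=g^{-1}(0)$. Our two spaces are
obtained from $g^{-1}(\overline{\CC\setminus Q})$ by gluing, along
$Z_0\times\partial Q$, the products of $Z_0$ with $Q\setminus\{0\}$ and with
$Q\vee\CC^*$ respectively. Both $Q\setminus\{0\}$ and $Q\vee\CC^*$ are homotopy
equivalent to $\partial Q\vee S^1$ relative to $\partial Q$. These equivalences
and the homotopies extend by the identity.
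\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:arrangement}]
For $0\leq k\leq n$ let $Z_k(a)$ be the algebraic set of points
\begin{equation}
(x,y_1,\dots,y_n)\in\CC^r\times(\CC^*)^k\times Y^{n-k}
\quad\text{with}\quad z(y_i)=\ell_i(x)-a_i \text{ for all } i.
\end{equation}
Thus $Z_n(a)\simeq X_a$. For $k\geq1$ let $Z'_k(a)$ be defined in the same way,
omitting $y_k$ and its equation. It does not depend on $a_k$. With respect to the
function $g=\ell_k-a_k$ on $Z'_k(a)$ we have
\begin{equation}
Z_k(a)=Z'_k(a)\times_\CC\CC^*,\qquad Z_{k-1}(a)=Z'_k(a)\times_\CC Y .
\end{equation}
The sets $Z'_k(a)\cap\{\ell_k=a_k\}$ are the fibers of a morphism of algebraic sets
$\mathcal{Z}_k\rightarrow\CC^n$. By Verdier's theorem \cite[Cor.~5.1]{Verdier} any
such morphism is a topologically locally trivial fibration over a dense Zariski
open set $U_k$. The restriction of $\mathcal{Z}_k$ to the line through $a$ parallel to the
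$k$-th axis is the map $\ell_k:Z'_k(a)\rightarrow\CC$. So if $a\in U_k$ then $g$
satisfies the hypothesis of Lemma~\ref{lemma:exchange}. For $a$ in all the $U_k$ we
find that $X_a$ is homotopy equivalent to $Z_0(a)$.

Put $P_\sigma:=\{x \mid \ell_i(x)=a_i \text{ for } i\in\sigma\}$. This is a nonempty
affine space if $\sigma\in K$. For general $a$ it is empty for all
$\sigma\notin K$, and we assume this too. Retracting $\CC^*$ radially onto $S^1$,
we see that $Z_0(a)$ deformation retracts onto
\begin{equation}
Z:=\bigcup_{\sigma\in K}P_\sigma\times T^\sigma\subset\CC^r\times T_K .
\end{equation}
Let $p:Z\rightarrow T_K$ be the projection. We show by induction on the subcomplex
$K'\subset K$ (here allowed to miss vertices) that
$p^{-1}(T_{K'})\rightarrow T_{K'}$ is a homotopy equivalence. For
$K'=\{\emptyset\}$ this is the map from $\CC^r$ to a point. Adding to $K'$ a face
$\sigma$ whose boundary $\partial\sigma$ lies in $K'$ attaches $T^\sigma$ along
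$T_{\partial\sigma}$ to the target, and attaches $P_\sigma\times T^\sigma$ along
$P_\sigma\times T_{\partial\sigma}$ to the source. Since $P_\sigma$ is
contractible, the gluing lemma for homotopy equivalences gives the induction step.
\end{proof}

\begin{proof}[Proof of the main theorem]
An arrangement complement is a smooth variety of irregularity zero, so (4)
implies (1). The cohomology of $T_K$ is generated in degree one, so (1) implies
(2), with the same variety. By Theorem~\ref{theorem:obstruction}, (2) implies (3)
when $K$ is moderate or $q(X)=0$. By Theorem~\ref{theorem:arrangement}, (3) implies
(4).
\end{proof}

\begin{remark}
No transposition is an automorphism of the Fano plane, and this matroid is
representable only in characteristic two. This gives the example of the
introduction. Some assumption on the singularities is needed in (2), since every
$T_K$ is a deformation retract of a union of coordinate subtori of $(\CC^*)^E$.
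\end{remark}

\section{Construction of algebraic models: the case of doubled complexes}
\label{section:models-doubles}

The proof of Proposition~\ref{proposition:normal-form} allows a pair of twins to
carry the first cohomology of an elliptic curve. We now show that this happens.
The following operation is a special case of the one studied in \cite{BBCG}.

\begin{definition}
The \emph{double} of a simplicial complex $L$ on $E$ is the complex $L^{(2)}$ on
$E\times\{0,1\}$ whose faces are the sets $\sigma$ such that
\begin{equation}
\{i\in E \mid (i,0)\in\sigma \text{ and } (i,1)\in\sigma\}\in L .
\end{equation}
\end{definition}

\begin{theorem}
\label{theorem:double}
For every simplicial complex $L$, the toric complex of $L^{(2)}$ has the homotopy
type of a smooth affine variety.
\end{theorem}

\begin{proof}
Let $C$ be an elliptic curve with origin $o$. The set
\begin{equation}
X:=\big\{x\in C^E \ \big|\ \{i \mid x_i=o\}\in L\big\}
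\end{equation}
is the union, over $\tau\in L$, of the Zariski open sets
$X_\tau:=C^\tau\times(C\setminus o)^{E\setminus\tau}$. Identify $C$ with
$S^1\times S^1$ so that $o$ lies in the open $2$-cell. Then $T_{L^{(2)}}$ is the
union, over $\tau\in L$, of the subcomplexes
$S_\tau:=C^\tau\times(S^1\vee S^1)^{E\setminus\tau}$. Each inclusion
$S_\tau\subset X_\tau$ is a homotopy equivalence, and
$X_\tau\cap X_{\tau'}=X_{\tau\cap\tau'}$, $S_\tau\cap S_{\tau'}=S_{\tau\cap\tau'}$.
A union of two open sets, or of two subcomplexes, is a homotopy pushout. By
induction on the number of faces, the inclusion $T_{L^{(2)}}\subset X$ is a
homotopy equivalence. Finally $X$ is smooth and quasi-projective, so by
\cite{Jouanolou} it carries a bundle of affine spaces whose total space is affine.
\end{proof}

\begin{remark}
\label{remark:double}
The link of the face $E\times\{1\}$ in $L^{(2)}$ is $L$. A link in a matroid is a
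contraction, so $L^{(2)}$ is not a matroid if $L$ is not. If $L$ is a matroid then
$L^{(2)}$ is the matroid obtained by replacing each element by two elements in
series, and it has $L$ as a minor. Thus, without the hypothesis of the main
theorem, both the exchange axiom and representability can fail.
\end{remark}

\section{Orlik-Solomon algebras}
\label{section:OS}

Let $M$ be a simple matroid on $E$, with $|E|\geq3$, and $V=\RR^E$. Let $\partial$
be the derivation of degree $-1$ of $\Lambda V$ with $\partial e_i=1$.

\begin{definition}
The \emph{Orlik-Solomon algebra} $A(M)$ is the quotient of $\Lambda V$ by the ideal
$I$ generated by the $\partial e_\sigma$, where $\sigma$ runs over the circuits of
$M$.
\end{definition}

In this algebra $e_\sigma\neq0$ if and only if $\sigma$ is independent. If $M$ is
the matroid of a central complex arrangement then $A(M)$ is the cohomology of the
complement \cite{OrlikSolomon}. If $M$ underlies an oriented matroid then $A(M)$ is
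the cohomology of the Salvetti complex \cite{GelfandRybnikov,BjornerZiegler}; see
\cite{DelucchiFalk} for a comparison of these complexes with arrangement
complements.

\begin{definition}
A \emph{line} is a flat of rank two, and it is \emph{long} if it has at least three
points. We say that $M$ \emph{has enough lines} if, for every $i\in E$, any two
points of $E\setminus i$ are joined by a chain of long lines not containing $i$.
\end{definition}

\begin{theorem}
\label{theorem:OS}
Let $M$ have enough lines. Then $A(M)$ is the real cohomology algebra of a normal
variety, or of a quasi-K\"ahler manifold, if and only if $M$ is representable over
$\CC$.
\end{theorem}

\begin{proof}
One implication is the theorem of Orlik and Solomon. Conversely, identify $A(M)$
with $B(X)$. It is enough to show that $q(X)=0$, because then
Lemma~\ref{lemma:forms} applies to the $e_i$. Let $J$ be the derivation of
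Lemma~\ref{lemma:J}, whose rank on $V$ is $2q(X)$.

For a line $L$ put $U_L:=\RR^L\cap\Ker\partial$. We have
$\Lambda^2V=\bigoplus_L\Lambda^2\RR^L$, the sum being over all lines. The degree
two part of $I$ is the direct sum of the subspaces
$\Lambda^2U_L=\Lambda^2\RR^L\cap\Ker\partial$. We claim that $J$ preserves $U_L$
when $L$ is long. Take linearly independent $u,v\in U_L$. Then
\begin{equation}
w:=Ju\wedge v+u\wedge Jv\in I .
\end{equation}
Let $k\notin L$, $i\in L$, and let $L'$ be the line through $k$ and $i$. Every
monomial of $w$ involves a point of $L$, and $L\cap L'=\{i\}$. So the component of
$w$ on $L'$ has the form $y\wedge e_i$ with $y\in\RR^{L'\setminus i}$. It is killed
by $\partial$, which means $(\partial y)e_i=y$, hence $y=0$. The coefficient of
$e_k\wedge e_i$ in $w$ is thus zero:
\begin{equation}
(Ju)_k\,v_i-(Jv)_k\,u_i=0\qquad (k\notin L,\ i\in L).
\end{equation}
Since $u,v$ are independent, $Ju$ and $Jv$ lie in $\RR^L$. Then
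$0=\partial w=\partial(Ju)\,v-\partial(Jv)\,u$ shows that they lie in $U_L$. This
proves the claim.

As $M$ has enough lines, the sum of the $U_L$ over the long lines not containing
$i$ is $\{v\in V \mid \partial v=0,\ v_i=0\}$. So $J$ preserves these subspaces and
their intersections, among which are all the $\RR(e_j-e_k)$. The only possible real
eigenvalue of $J$ is zero. Hence $J$ vanishes on the hyperplane
$V\cap\Ker\partial$, so $2q(X)\leq1$ and $q(X)=0$.
\end{proof}

\begin{corollary}
No normal complex variety has the real cohomology algebra of the Salvetti complex
of the non-Pappus arrangement of pseudolines.
\end{corollary}

\begin{proof}
The non-Pappus matroid is not representable over any field. It has nine points and
eight long lines, each with three points, and each point is on two or three of
them. The long lines avoiding a given point therefore number at least five, and
they cover the other eight points. If they did not connect these points, there would
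be two components, of sizes $3,5$ or $4,4$. These carry at most three long lines in
total. So the matroid has enough lines.
\end{proof}

Here again some hypothesis on $M$ is necessary.

\begin{corollary}
\label{corollary:OS-minor}
Every matroid is a minor of a simple matroid whose Orlik-Solomon algebra is the
real cohomology algebra of a smooth affine variety. In particular such matroids
need not be representable over any field.
\end{corollary}

\begin{proof}
Every matroid is a minor of a nonempty matroid $L$ without loops. By
Remark~\ref{remark:double}, $L$ is a minor of $L^{(2)}$, hence of the free
coextension $M$ of $L^{(2)}$, which is simple. For any matroid $N$, the reduced
Orlik-Solomon algebra of the free coextension of $N$ is the exterior face ring of
$N$ (\cite[Cor.~1.5]{DenhamUdanshive}). So $A(M)$ is the tensor product of
$\face{\RR}{L^{(2)}}$ with an exterior algebra on one generator. This is the
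cohomology of the product of $\CC^*$ with the variety of
Theorem~\ref{theorem:double}.
\end{proof}

\section{Fields of definition}
\label{section:fields}

Logarithmic forms are defined over any field of definition of the variety, so the
obstruction has an arithmetic refinement. We use the following consequence of the
ruler constructions of von Staudt, due to Mac Lane \cite{MacLane}: for each number
field $F$ there is a simple matroid $M_F$ of rank three which is representable
over a field of characteristic zero if and only if $F$ embeds into that field.

\begin{theorem}
\label{theorem:fields}
For every number field $F$ there is a toric complex $T$ of dimension three, with
free abelian fundamental group, such that for a subfield $\kk\subset\CC$ the
following are equivalent:
\begin{enumerate}
\item $F$ embeds into $\kk$.
\item There is a smooth geometrically connected variety $X$ over $\kk$ with
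$X(\CC)$ homotopy equivalent to $T$.
\item There is a smooth geometrically connected variety $X$ over $\kk$ with
$H^\bullet(X(\CC),\RR)\simeq H^\bullet(T,\RR)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Represent $M_F$ by points $p_1,\dots,p_m$ of $\mathbb{P}^2(F)$ and let
$L_1,\dots,L_s$ be the lines joining them. Each $p_i$ is on at least two of these
lines. Add $N_t:=4^tm$ new points on $L_t$, one at a time, each avoiding all lines
other than $L_t$ that join two earlier points. Let $K$ be the matroid of the
resulting set $E$ of points and $T:=T_K$. It is simple of rank three, so $T$ has
dimension three and fundamental group $\ZZ^E$.

If (1) holds then $K$ is representable over $\kk$, and
Theorem~\ref{theorem:arrangement} with a general $a\in\QQ^E$ gives (2). Clearly (2)
implies (3).

Before proving that (3) implies (1) we examine the symmetries. Let $E'\subset E$
contain all the $p_i$ and at least half of the new points of each $L_t$. The long
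lines of $K|E'$ are the $L_t$, and
\begin{equation}
N_t/2\leq|E'\cap L_t|\leq N_t+m<2N_t=N_{t+1}/2 .
\end{equation}
So an automorphism of $K|E'$ preserves each $L_t$ and fixes each $p_i$. The new
points of $E'$ on a given $L_t$ are twins. Hence the twin classes of $K|E'$ are the
singletons $\{p_i\}$ and the sets of new points on each line, and every
automorphism preserves each of them. This applies in particular to $E'=E$.

Now assume (3). Choose over $\kk$ a smooth compactification $\overline{X}$ by a
divisor $D$ with normal crossings. Let $R$ be the graded $\kk$-algebra of
differential forms generated by $H^0(\overline{X},\Omega^1_{\overline{X}}(\log D))$.
By~\eqref{equation:log}, $R\otimes_\kk\CC$ is the subalgebra of the cohomology
generated by $F^1H^1$. Proposition~\ref{proposition:normal-form} then gives
\begin{equation}
R\otimes_\kk\CC\simeq\face{\CC}{K|E'}
\end{equation}
for a subset $E'$ as above. By the Nullstellensatz such an isomorphism exists over
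the algebraic closure of $\kk$. So $R$ is a form of $\face{\kk}{K|E'}$, and it is
classified by an element of the first Galois cohomology of the automorphism group
of this algebra. By Proposition~\ref{proposition:automorphisms} this group is the
group of units of a finite-dimensional $\kk$-algebra, whose first Galois cohomology
is trivial by Hilbert's Theorem~90 (\cite[X, \S\S~1--2]{Serre}). Hence
$R\simeq\face{\kk}{K|E'}$.

The images of the $e_i$ are one-forms $\omega_i$ over $\kk$ such that
$\omega_\sigma\neq0$ if and only if $\sigma\in K|E'$. As vectors of
$\Omega^1_{\kk(X)/\kk}$ they represent $K|E'$, and therefore $M_F$, over the
function field $\kk(X)$. So $F$ embeds into $\kk(X)$. Since $X$ is geometrically
integral, $\kk$ is algebraically closed in $\kk(X)$, and the image of $F$ lies in
$\kk$.
\end{proof}

\end{document}
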